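\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\ahw}{\overline{\mathrm{wt}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof That Biased Codes for the Binary Adder Channel Can Be Improved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Nguyen, \"Osterg{\aa}rd, White, and Wigal proved that a uniquely decodable code for the $T$-user binary adder channel gives rise to a longer code of strictly higher sum rate whenever the average weight of some constituent code differs from half of the dimension. Their proof rests on the Berry--Esseen theorem. A short elementary proof is given here. It follows a single coordinate of the original code, and the only estimate it needs comes from the variance of a binomial distribution. The dimension of the new code and the gain in sum rate are obtained explicitly.
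\end{abstract}

\maketitle

\section{Introduction}

In the $T$-user \emph{binary adder channel}, user $i$ picks a word $u_i$ from a nonempty \emph{constituent code} $C_i\subset\{0,1\}^d$, and the receiver sees only the vector $u_1+\cdots+u_T\in\mathbb{Z}^d$. If this vector always determines $u_1,\ldots,u_T$, then the code $C_1,\ldots,C_T$ is called \emph{uniquely decodable} (UD). Such a code carries $V=\prod_{i=1}^T|C_i|$ messages, and its \emph{sum rate} is $R=\frac1d\log_2V$.

The problem of maximizing the sum rate goes back to Lindstr\"om~\cite{L}, who showed that for $T=2$ the supremum lies between $\frac12\log_26$ and $3/2$. Two-user UD codes also appear in the literature as co-Sidon pairs and as multiset-union-free families~\cite{OS}. Good codes were constructed in \cite{MO} for two users, in \cite{KO} for three to five users, and in \cite{KM} for more users. The upper bound $3/2$ was recently lowered by Zhang~\cite{Z}, and Yu~\cite{Y} has since placed the two-user supremum between $1.3186$ and $1.4801$.

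Balogh, Nguyen, \"Osterg{\aa}rd, White, and Wigal~\cite[Theorem~2]{BNOWW} proved that a UD code can always be improved if one of its constituent codes has average weight different from $d/2$. They take the $n$th power of the code, discard the words of atypical weight, and let one user send complemented words as well. The weight of the sum tells the receiver whether a complement was sent. For two users, Yu~\cite{Y} observed that a weighted sum of the coordinates can replace the Hamming weight in this construction, and tuned the weights numerically for one particular code.

In this note, the theorem of \cite{BNOWW} is given a short and self-contained proof. The idea of gluing a trimmed power to its complement is due to \cite{BNOWW}, and the statistic used here, which reads just one coordinate of the original code, is an extreme case of the weighted sums in \cite{Y}. The contribution is the simpler analysis. With one coordinate, the statistic of every user is binomial, whatever the codes are. All users can then be trimmed by one rule, the standard one that defines typical sequences in information theory, and Chebyshev's inequality bounds the loss. Table~\ref{comparison} shows what is saved.

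\begin{table}[htbp]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
 & Proof in \cite{BNOWW} & Present proof\\
\hline\hline
Estimates & Berry--Esseen, Gaussian tail & Chebyshev\\
Data needed on $C_i$ & three moments of the weight & one proportion\\
Trimming & one- and two-sided, varying widths & one rule, one width\\
Separate cases & codes of zero variance & none\\
Factor gained over $V^n$ & $2-O(n^{-1/2})$ & $2-O(n^{-1})$\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{Ingredients of the two proofs.}
\label{comparison}
\end{table}

The theorem is stated and proved in Section~\ref{sect:proof}. Section~\ref{sect:codes} illustrates it on specific codes, and Section~\ref{sect:con} contains closing remarks.

\section{A Short Existence Proof}
\label{sect:proof}

We need only a little notation. For $C\subset\{0,1\}^d$, let $C^n\subset\{0,1\}^{dn}$ consist of all concatenations of $n$ words of $C$. A vector of length $dn$ is viewed as $n$ \emph{blocks} of length $d$. We write $\bone$ for the all-one vector and $\bone-C=\{\bone-x\colon x\in C\}$. Let $p_k(C)$ be the proportion of words of $C$ that have a $1$ in coordinate $k$. The average Hamming weight of $C$ is
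\[
\ahw(C)=p_1(C)+\cdots+p_d(C),
\]
so if $\ahw(C)\neq d/2$, then some coordinate $k$ is \emph{biased}, meaning that $p_k(C)\ne1/2$.

The plan is as follows. In most words of $C_i^n$, the frequency of $1$s in coordinate $k$ of the blocks is close to $p_k(C_i)$, and we keep only these words. Complementing a word turns a frequency $p$ into $1-p$. If $p\neq1/2$, then this change is visible in the sum, and so it carries one extra bit.

\begin{theorem}\label{main}
Let $C_1,\ldots,C_T\subset\{0,1\}^d$ form a UD code with sum rate $R$. Assume that $\eps=|p_k(C_j)-1/2|$ is positive for some $j$ and $k$, as is the case whenever $\ahw(C_j)\neq d/2$ for some $j$. Then for every integer $n>T^3/(2\eps^2)$ there are sets $D_i\subset C_i^n$ such that
\[
C_j^*=D_j\cup(\bone-D_j),\qquad C_i^*=D_i\quad(i\neq j)
\]
form a UD code with sum rate at least
\[
R+\frac1{dn}\log_2\left(2-\frac{T^3}{2\eps^2n}\right)>R.
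\]
\end{theorem}

\begin{proof}
Number the users so that $j=1$, and put $q_i=p_k(C_i)$. For $x\in\mathbb{Z}^{dn}$, let $f(x)$ be the average of the $k$th coordinates of its $n$ blocks. Then $f$ is additive and $f(\bone-x)=1-f(x)$. For every $i$, let
\[
D_i=\{x\in C_i^n\colon |f(x)-q_i|<\eps/T\}.
\]

We first count the messages. If $x$ is uniform in $C_i^n$, then $f(x)$ is an average of $n$ independent bits with mean $q_i$, so its variance is $q_i(1-q_i)/n\le1/(4n)$. By Chebyshev's inequality, $D_i$ omits at most a proportion $T^2/(4\eps^2n)$ of $C_i^n$. The sets $D_1$ and $\bone-D_1$ are disjoint, because $q_1$ and $1-q_1$ are $2\eps$ apart. A union bound over the $T$ users therefore gives
\[
\prod_{i=1}^T|C_i^*|=2\prod_{i=1}^T|D_i|\ge2\left(1-\frac{T^3}{4\eps^2n}\right)\prod_{i=1}^T|C_i|^n,
\]
which is the claimed bound on the sum rate.

Now suppose that $y=u_1+\cdots+u_T=v_1+\cdots+v_T$ with $u_i,v_i\in C_i^*$. By additivity, $f(y)-(q_2+\cdots+q_T)$ is at distance less than $\eps$ from $q_1$ if $u_1\in D_1$, and from $1-q_1$ if $u_1\in\bone-D_1$. These alternatives exclude each other, and they apply equally to $v_1$. Hence $u_1$ and $v_1$ are both in $D_1$ or both in $\bone-D_1$. Put $(a,b)=(u_1,v_1)$ in the first case and $(a,b)=(\bone-v_1,\bone-u_1)$ in the second. Then $a,b\in C_1^n$ and $a-b=u_1-v_1$, so
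\[
a+u_2+\cdots+u_T=b+v_2+\cdots+v_T.
\]
Unique decodability of the original code, applied in each block, gives $a=b$ and $u_i=v_i$ for $i\ge2$. Thus $u_1=v_1$ as well, and the new code is UD.
\end{proof}

Theorem~\ref{main} contains \cite[Theorem~2]{BNOWW}. The inclusion of the new constituent codes in the powers of the old ones, as printed there, has to be read with an exception for the biased user, since subcodes of the powers carry at most $V^n$ messages. The proof in \cite{BNOWW} gives that user a subset of $C_j^n\cup(\bone-C_j)^n$, exactly as above. The hypothesis of Theorem~\ref{main} is formally weaker than $\ahw(C_j)\ne d/2$, although the two agree up to negating a coordinate in all constituent codes.

\section{Explicit Codes}
\label{sect:codes}

If $n\ge T^3/\eps^2$, then Theorem~\ref{main} raises the sum rate by at least $\log_2(3/2)/(dn)$. An improvement can thus be read off from a single coordinate by hand. The resulting rates are lower than the computer-optimized ones in \cite{BNOWW,Y} and serve only as illustrations. Words are written as the integers whose binary expansions they are.

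\subsection{Two users}

The UD code with $d=6$ from the work \cite{MO}, as listed in \cite{BNOWW}, is
\begin{align*}
C_1&=\{3,4,7,10,14,17,21,27,32,36,42,49,56,59,60\},\\
C_2&=\{8,9,16,18,24,29,30,31,32,33,34,39,45,47,54,55\}.
\end{align*}
Its sum rate is $1.31781\ldots$. In the coordinate of place value $4$ we have $q_1=2/5$ and $q_2=1/2$, so $\eps=1/10$, and we take $n=800$. The number of $1$s in the $800$ copies of this coordinate lies strictly between $280$ and $360$ for $D_1$, between $440$ and $520$ for $\bone-D_1$, and between $360$ and $440$ for $D_2$. The receiver adds up these $800$ entries of the sum, and the total exceeds $800$ exactly when a complement was sent. The new sum rate is greater than $1.31793$.

\subsection{Six users}

The six-user code of \cite{KM} listed in \cite{BNOWW} has $d=4$, sum rate $2$, and $C_1=\{0,2,8,10\}$. The last coordinate of $C_1$ is constant, so $\eps=1/2$. Taking $n=864$ gives a sum rate greater than $2.00016$.

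\subsection{Constituent codes of odd size}

If $|C_j|$ is odd, then every coordinate of $C_j$ is biased, with $\eps\ge1/(2|C_j|)$. Such a code is improved for every $n>2T^3|C_j|^2$, whatever its words are.

\section{Conclusion}
\label{sect:con}

One biased coordinate and one variance computation suffice to improve a UD code. The trimming of the other users, which is the only step that calls for an estimate, cannot be left out in general. Consider Lindstr\"om's code $C_1=\{01,10,11\}$, $C_2=\{00,11\}$. Identifying $00$ with $11$ in every block splits $\{0,1\}^{2n}$ into $3^n$ classes, and the difference of two words in one class is also a difference of two words of $C_2^n$. So no set of more than $3^n=|C_1|^n$ words forms a UD code with the whole of $C_2^n$.

The argument says nothing about codes in which no constituent code has a biased coordinate. For $T=1$, the full cube is such a code, and it is optimal. We do not know whether such a code can attain the supremum of the sum rates for some $T\ge2$.

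\end{document}
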